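\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
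\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{The cokernels of random $p$-adic band matrices\\ at and beyond criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Haar-uniform $n\times n$ band matrix over $\Zp$ with band width $w\le n$, and put $t=np^{-w-1}$. We construct a family $(\nu_t)_{t\ge0}$ of deformations of the Cohen-Lenstra distribution, and prove that the law of the cokernel is within total variation distance
\[O\big((1+t)\,p^{-w+3\sqrt w}\big)\]
of $\nu_t$. This proves a conjecture of M\'esz\'aros on the critical window $w=\log_p(n)+O(1)$. We also show that the mod $p$ corank has Gaussian fluctuations whenever $w$ and $t$ both tend to infinity.
\end{abstract}

\section{Introduction}

Fix a prime $p$. For integers $1\le w\le n$, let $\mathbf B_{n,w}$ be the random $n\times n$ matrix over $\Zp$ whose $(i,j)$ entries are independent and Haar-uniform for $|i-j|\le w$, and zero for $|i-j|>w$. The quotient of $\Zp^n$ by the span of its rows is denoted by $\cok(\mathbf B_{n,w})$. Almost surely, it is a finite abelian $p$-group. We write
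\[\eta_k=\prod_{i=1}^k(1-p^{-i})\qquad\text{for }0\le k\le\infty.\]
The Cohen-Lenstra distribution~\cite{CL} gives mass $\eta_\infty/|\Aut(G)|$ to the finite abelian $p$-group $G$.

M\'esz\'aros~\cite{M1} proved that $\cok(\mathbf B_{n,w_n})$ converges to this distribution if and only if $w_n-\log_p(n)\to+\infty$. He conjectured that if $w-\log_p(n)$ tends to a finite number $\alpha$, then the cokernel still converges, to a law depending only on $\alpha$~\cite[Section 7.1]{M1}. In~\cite{M2}, the conjecture is recorded as open even for the mod $p$ corank. Our main theorem proves it. The same estimate covers the Cohen-Lenstra phase, the critical window, and band widths down to about half the critical one.

\begin{theorem}\label{thmmain}
There is a family $(\nu_t)_{t\ge0}$ of probability measures on finite abelian $p$-groups with the following properties. It is continuous in total variation, $\nu_0$ is the Cohen-Lenstra distribution, and for all $1\le w\le n$ we have
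\begin{equation}\label{eqmain}
\dTV\big(\cok(\mathbf B_{n,w}),\nu_t\big)\le C(1+t)\,p^{-w+3\sqrt w},\qquad\text{where }t=np^{-w-1}
\end{equation}
and $C$ depends only on $p$. In particular:
\begin{enumerate}[(a)]
\item If $n_i\to\infty$ and $w_i-\log_p(n_i)\to\alpha\in\mathbb R$, then for all finite abelian $p$-groups $G$,
\[\lim_{i\to\infty}\PP\big(\cok(\mathbf B_{n_i,w_i})\cong G\big)=\nu_{p^{-\alpha-1}}(G).\]
\item If $\delta>0$ is fixed and $w\ge(\frac12+\delta)\log_p(n)$, then the distance in \eqref{eqmain} tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The convergence result of~\cite{M1} was obtained by the moment method of Wood~\cite{Wood}. In the critical window, the tail bound of~\cite[Theorem 3]{M1} forces the $\Fp^k$-moments to grow doubly exponentially in $k$, far outside the range of Wood's theorem. We instead reveal the matrix row by row, and compare the resulting process of modules with a continuous time Markov chain.

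\subsection{The measures $\nu_t$}\label{secdef}

A \emph{pair} $P=(M,A)$ consists of a finitely generated $\Zp$-module $M$ and a submodule $A$ of finite index. Its rank is $\rk P=\dim (M\otimes\mathbb Q_p)$. Let $I=(\Zp,\Zp)$. We say that $P$ and $P'$ represent the same \emph{state} if $P\oplus I^h\cong P'\oplus I^{h'}$ for some $h,h'\ge0$. There are countably many states. For $a\in A$ and $\chi\in\Hom(A,\Fp)$, define the pairs
\begin{align*}
P/a&=\big(M/\langle a\rangle,\ A/\langle a\rangle\big),\\
P^a&=(P\oplus I)/(a,p),\\
P_\chi&=\big(M\oplus\Zp,\ \{(x,z)\in A\oplus\Zp\,:\,\chi(x)=z\bmod p\}\big).
\end{align*}
Let $(\mathbf P(t))_{t\ge0}$ be the Markov chain on states which starts from $(0,0)$ and moves from $P=(M,A)$ as follows:
\begin{itemize}
\item at rate $p^{\rk P}$, it picks a Haar-uniform $a\in A$ and moves to $P^a$;
\item for each $\chi\in\Hom(A,\Fp)$, it moves to $P_\chi$ at rate $p^{-\rk P}$.
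\end{itemize}
Let $\gamma(P)$ be the law of the quotient of $M$ by $\rk P$ independent Haar-uniform elements of $A$. We set
\[\overline\gamma(P)=\lim_{h\to\infty}\gamma(P\oplus I^h)\qquad\text{and}\qquad\nu_t=\EE\,\overline\gamma(\mathbf P(t)).\]
Section~\ref{secchain} shows that these objects are well defined. Friedman and Washington~\cite{FW} proved that the cokernel of a Haar-uniform $h\times h$ matrix converges to the Cohen-Lenstra distribution as $h\to\infty$. This identifies $\nu_0$.

Throughout, $\Gamma_t$ denotes a random group with law $\nu_t$. Its order has a simple description.

\begin{theorem}\label{thmorder}
The variable $\log_p|\Gamma_t|$ has the same law as $N+\log_p|\Gamma_0|$, where $N$ is independent of $\Gamma_0$ and Poisson with mean $2t$. In particular, $\PP(\Gamma_t=0)=\eta_\infty e^{-2t}$, so the measures $\nu_t$ are pairwise distinct. Moreover,
\[\eta_\infty(1-e^{-2t})\le\dTV(\nu_t,\nu_0)\le1-e^{-2t}.\]
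\end{theorem}

Thus, if $t\to\infty$ in the range of Theorem~\ref{thmmain}(b), then the $p$-adic valuation of $\det\mathbf B_{n,w}$, centered by $2t$ and divided by $\sqrt{2t}$, is asymptotically standard normal.

\subsection{The corank over $\Fp$}

For a finitely generated $\Zp$-module $G$, let $d(G)=\dim G/pG$. Then $R_{n,w}=d(\cok(\mathbf B_{n,w}))$ is the corank of $\mathbf B_{n,w}$ modulo $p$.

Let $X_t$ be the continuous time walk on $\mathbb Z$ with $X_0=0$, which jumps from $x$ to $x+1$ at rate $p^{-x}$, and to $x-1$ at rate $p^x$. Let $D_t$ count its downward jumps up to time $t$. Independently of the walk, let $J_0,J_1,\dots$ satisfy
\[\PP(J_u=i)=\frac{\eta_\infty\,p^{-i(i+u)}}{\eta_i\,\eta_{i+u}}\qquad(i\ge0).\]

\begin{theorem}\label{thmrank}
The variable $d(\Gamma_t)$ has the same law as $D_t+\max(X_t,0)+J_{|X_t|}$. Consequently, the total variation distance between $R_{n,w}$ and this sum is at most the right hand side of \eqref{eqmain}.
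\end{theorem}

For the corank, we can remove the restriction on the band width in Theorem~\ref{thmmain}(b), as long as the band width tends to infinity.

\begin{theorem}\label{thmclt}
There is a $\sigma>0$, depending only on $p$, with the following property. If $w_n\to\infty$ and $t_n=np^{-w_n-1}\to\infty$, then
\[\frac{R_{n,w_n}-\EE R_{n,w_n}}{\sigma\sqrt{t_n}}\]
converges in distribution to a standard normal variable, and
\[\lim_{n\to\infty}\frac{\EE R_{n,w_n}}{t_n}=\mu,\qquad\text{where }\mu=\frac{\sum_{x\in\mathbb Z}p^{-x^2+x}}{\sum_{x\in\mathbb Z}p^{-x^2}}.\]
\end{theorem}

A formula for $\sigma$ is given in \eqref{eqsigma}.

\subsection{Comparison with earlier work}

The closest result is due to M\'esz\'aros~\cite{M2}. He studied truncated block bidiagonal matrices over finite fields as a simplified model of band matrices, and determined the behaviour of their corank in all three regimes. The walk $X_t$, the law in Theorem~\ref{thmrank} and the constant $\mu$ all come from that paper, as does the plan of comparing the growing matrix with a continuous time chain. In the block model, the rank increments form an explicit Markov chain. We face two further difficulties. We have to follow a module rather than a dimension, and the natural process of pairs attached to a band matrix is not Markov.

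Jang, Kaplan, Lee and Yu~\cite{JKLY} gave a short proof of the non-convergence part of the theorem of~\cite{M1}, by showing that $\PP(R_{n,w}=0)\le\eta_w(1-p^{-w-1})^{n-w}$. At criticality this bound tends to $\eta_\infty e^{-t}$, while we find that the true limit is $\eta_\infty e^{-2t}$. The first statement of Lemma~\ref{lemmarow} is close to their argument. Rajagopal~\cite{Raj} proved Cohen-Lenstra convergence for general balanced entries and band width $(\log n)^{1+\delta}$.

Continuous time chains also govern products of $p$-adic matrices, see Van Peski~\cite{VP}. A random walk on $p$-groups that is reversible for the Cohen-Lenstra measure was studied by Lvov~\cite{Lvov}. We use a continuous time relative of it in Lemma~\ref{lemmaexit}.

\medskip

\textbf{The structure of the paper:} Section~\ref{secchain} establishes the basic properties of $\mathbf P(t)$. Section~\ref{secexpose} contains the key estimate, which compares the effect of one new row with the generator of $\mathbf P(t)$. We deduce Theorem~\ref{thmmain} in Section~\ref{secproof}. Theorems~\ref{thmorder} and~\ref{thmrank} are proved in Section~\ref{secorder}, and Theorem~\ref{thmclt} in Section~\ref{secclt}. Section~\ref{secopen} lists some remaining questions. The letter $C$ always stands for a constant depending only on $p$, whose value may change from line to line.

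\section{The limiting Markov chain}\label{secchain}

To a pair $P=(M,A)$ we attach
\[T(P)=A_{\mathrm{tor}},\qquad Q(P)=M/(A+M_{\mathrm{tor}}),\qquad\Delta(P)=\log_p\big(|M/A|\cdot|T(P)|\big).\]
They depend only on the state of $P$. We write $T$ and $Q$ when $P$ is clear. Note that $d(A)=\rk P+d(T)$. Let $F_M=M/M_{\mathrm{tor}}$, and let $F_A\cong A/T$ be the image of $A$ in $F_M$, so that $Q=F_M/F_A$.

We call $a\in A$ \emph{primitive} if its image in $F_M$ is not in $pF_M$. Equivalently, $\lambda(a)$ is a unit for some homomorphism $\lambda:M\to\Zp$.

\begin{lemma}\label{lemmaprim}\hfill
\begin{enumerate}[(a)]
\item A Haar-uniform $a\in A$ fails to be primitive with probability $p^{d(Q)-\rk P}$.
\item If $a$ is primitive, then $P\cong P/a\oplus I$.
\item We have $P\cong P'\oplus I^{\rk P-d(Q)}$ for some pair $P'$ of rank $d(Q)$.
\item If $a$ is a primitive element of $P\oplus I$, then $(P\oplus I)/a\cong P$.
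\end{enumerate}
\end{lemma}
\begin{proof}
The image of $A$ in $F_M/pF_M$ has dimension $\rk P-d(Q)$, which gives (a). If $\lambda(a)$ is a unit, then $M=\langle a\rangle\oplus\ker\lambda$ and $A=\langle a\rangle\oplus(A\cap\ker\lambda)$. This gives (b), and shows that $P/a\cong(\ker\lambda,A\cap\ker\lambda)$. Part (c) follows by applying (a) and (b) repeatedly.

For (d), let $b=(0,1)$, and choose $\lambda_a,\lambda_b:M\oplus\Zp\to\Zp$ taking unit values at $a$ and $b$, respectively. One of $\lambda_a$, $\lambda_b$, $\lambda_a+\lambda_b$ takes unit values at both elements. By the previous paragraph, $(P\oplus I)/a\cong(P\oplus I)/b=P$.
\end{proof}

\begin{lemma}\label{lemmagamma}
The limit $\overline\gamma(P)$ exists in total variation and depends only on the state of $P$. Moreover, $\dTV(\gamma(P),\overline\gamma(P))\le p^{d(Q)-\rk P}$.
\end{lemma}
\begin{proof}
Consider the first of the random elements defining $\gamma(P\oplus I)$. It is primitive except with probability $p^{d(Q)-\rk P-1}$. If it is primitive, then by Lemma~\ref{lemmaprim}(d), the remaining elements produce a group with law $\gamma(P)$. Therefore,
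\[\dTV\big(\gamma(P\oplus I^h),\gamma(P\oplus I^{h+1})\big)\le p^{d(Q)-\rk P-h-1}\qquad\text{for all }h\ge0.\]
Summing over $h$ gives the lemma.
\end{proof}

The generator of our chain is $\cL=\cL^\uparrow+\cL^\downarrow$, where for a bounded function $f$ of the state,
\[\cL^\uparrow f(P)=p^{\rk P}\int_A\big(f(P^a)-f(P)\big)\,da,\qquad
\cL^\downarrow f(P)=p^{-\rk P}\sum_{\chi\in\Hom(A,\Fp)}\big(f(P_\chi)-f(P)\big).\]

\begin{lemma}\label{lemmagen}
Both $\cL^\uparrow f(P)$ and $\cL^\downarrow f(P)$ depend only on the state of $P$. If $|f|\le1$, then
\[|\cL^\uparrow f(P)|\le2p^{d(Q)}\qquad\text{and}\qquad|\cL^\downarrow f(P)|\le2p^{d(T)}.\]
\end{lemma}
\begin{proof}
For $a'\in A$, the automorphism $(x,z)\mapsto(x+za',z)$ of $P\oplus I$ maps $(a,p)$ to $(a+pa',p)$. So $P^a$ depends only on $a+pA$. If $a$ is primitive, then so is $(a,p)$, and $P^a\cong P$ by Lemma~\ref{lemmaprim}(d).

Thus, $(P\oplus I)^{(a,c)}$ is isomorphic to $P\oplus I$ if $c$ is a unit, and to $P^a\oplus I$ otherwise. The second case has probability $1/p$, so $\cL^\uparrow f(P\oplus I)=\cL^\uparrow f(P)$.

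Each $\chi$ has $p$ extensions $\chi'(x,u)=\chi(x)+cu$ to $A\oplus\Zp$, where $0\le c<p$. The substitution $z\mapsto z-cu$ shows that $(P\oplus I)_{\chi'}\cong P_\chi\oplus I$. So $\cL^\downarrow f(P\oplus I)=\cL^\downarrow f(P)$.

The bounds follow from Lemma~\ref{lemmaprim}(a) and from $|\Hom(A,\Fp)|=p^{\rk P+d(T)}$.
\end{proof}

For a finite abelian $p$-group $G$ and $\tau\in G$, let $G^\tau=(G\oplus\Zp)/\langle(\tau,p)\rangle$. As $\tau$ runs over $G/pG$, the sequences $0\to G\to G^\tau\to\Fp\to0$ run over $\Ext(\Fp,G)$. We write $G[p]$ for the $p$-torsion subgroup of $G$.

\begin{lemma}\label{lemmamoves}
Each jump that changes the state is of one of four types. Those of $T,Q,\Delta$ that are not mentioned stay the same.
\begin{enumerate}[(i)]
\item At rate $1$, the group $T$ becomes $T^\tau$ with $\tau$ uniform in $T/pT$, and $\Delta$ increases by $1$.
\item For each nonzero $q\in Q[p]$, at rate $1$, the group $Q$ becomes $Q/\langle q\rangle$.
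\item At rate $1$, the group $Q$ becomes $Q^\tau$ with $\tau$ uniform in $Q/pQ$, and $\Delta$ increases by $1$.
\item For each nonzero $\psi\in\Hom(T,\Fp)$, at rate $1$, the group $T$ becomes $\ker\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the move $P\to P^a$. It preserves $M/A$, and we may assume that $a$ is not primitive. The image of $a$ in $F_M$ is then $pb$ for some $b\in F_M$. Let $q\in Q[p]$ be the class of $b$. Division by $p$ identifies $(F_A\cap pF_M)/pF_A$ with $Q[p]$, so each value of $q$ occurs at rate $1$. The map $(x,z)\mapsto x-zb$ identifies the new $F_M$ with the old one, and the new $F_A$ with $F_A+\langle b\rangle$. So $Q$ becomes $Q/\langle q\rangle$.

If $q\ne0$, then $a\notin pA+T$. Applying Lemma~\ref{lemmaprim}(d) to the pair $(A,A)$, we see that the new $A$ is isomorphic to the old one. This is type (ii). If $q=0$, then modulo $pA$, the element $a$ is a uniform element $\tau$ of $T/pT$. Writing $A\cong T\oplus F_A$, the new $A$ is $T^\tau\oplus F_A$. This is type (i).

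Now consider $P\to P_\chi$. This multiplies $|M/A|$ by $p$ and replaces $T$ by the kernel of $\psi=\chi|_T$. Each $\psi$ has $p^{\rk P}$ extensions to $A$, so it occurs at rate $1$. The new $F_M$ is $F_M\oplus\Zp$. If $\psi\ne0$, then the new $F_A$ is $F_A\oplus\Zp$, which is type (iv).

If $\psi=0$, then $\chi$ is a uniform element of $\Hom(F_A,\Fp)$. Choose a basis of $F_M$ in which $F_A$ is the row space of a diagonal matrix $\Lambda$. The new $F_A$ is the row space of
\[\begin{pmatrix}\Lambda&c\\0&p\end{pmatrix},\]
where the column $c$ is uniform modulo $p$. A square matrix and its transpose have isomorphic cokernels. The cokernel of the transpose is $Q^\tau$, where $\tau$ is the class of $c$. This is type (iii).
\end{proof}

Jumps of types (i) and (iii) multiply $|T||Q|$ by $p$, and together they occur at the constant rate $2$. The other jumps divide $|T||Q|$ by $p$, so they can never outnumber the former. Hence the chain does not explode, the map $t\mapsto\nu_t$ is continuous in total variation, and
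\begin{equation}\label{eqpoisson}
\Delta(\mathbf P(t))\text{ is a Poisson variable with mean }2t.
\end{equation}

For an integer $K\ge1$, let $\cS=\cS_K$ be the set of states with $d(T)\le K$ and $d(Q)\le K$.

\begin{lemma}\label{lemmaexit}
The probability that $\mathbf P$ leaves $\cS_K$ by time $t$ is at most $Ctp^{-K^2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemmamoves} and Pontryagin duality, $T(\mathbf P(t))$ and $Q(\mathbf P(t))$ are Markov chains on finite abelian $p$-groups with the same rates $c(\cdot,\cdot)$. So it is enough to treat the first one.

Let $|G'|=p|G|$. We count the exact sequences $0\to G\to G'\to\Fp\to0$ in two ways. Choosing the surjection first, we get $c(G',G)|\Aut(G)|$. On the other hand, $\Aut(G')$ acts on these sequences. The orbits are the classes in $\Ext(\Fp,G)$ with middle term $G'$, and there are $|G/pG|\,c(G,G')$ of them. Each stabilizer has order $|\Hom(\Fp,G)|=|G/pG|$. Therefore,
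\[c(G',G)|\Aut(G)|=c(G,G')|\Aut(G')|.\]
So the chain is reversible with respect to the weights $1/|\Aut(G)|$. Since it starts from the trivial group, it follows that $\PP(T(\mathbf P(s))\cong G)\le1/|\Aut(G)|$ for all $s$.

In order to exceed $K$, the quantity $d(T)$ needs a jump of type (i) from a group with $d(G)=K$. The expected number of such jumps by time $t$ is at most
\[t\sum_{G\,:\,d(G)=K}\frac1{|\Aut(G)|}=t\,p^{-K^2}\eta_K^{-2},\]
where the equality is~\cite[Theorem 6.3]{CL}.
\end{proof}

\section{Revealing the rows}\label{secexpose}

Fix $w$, and set
\[\eps=p^{-w-1},\qquad m=2w+1.\]
Let $(\mathbf B(i,j))_{i,j\ge1}$ be an infinite Haar-uniform band matrix of width $w$, and view $\mathbf B_{n,w}$ as its top left corner. We discard the null event that some entry in the band is zero. Let $e_1,e_2,\dots$ be the standard basis, put $e_j=0$ for $j\le0$, and let $r_i=\sum_j\mathbf B(i,j)e_j$ be the $i$th row. We write $\cF_k$ for the $\sigma$-algebra generated by the first $k$ rows, and $\cC_j$ for the one generated by the first $j$ columns.

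For $k\ge0$, let
\[M_k=\langle e_1,\dots,e_{k+w}\rangle/\langle r_1,\dots,r_k\rangle.\]
This module has rank $w$. Inside it, define
\[A_k=\langle e_{k-w+1},\dots,e_{k+w}\rangle,\qquad A_k^+=\langle e_{k-w},\dots,e_{k+w}\rangle.\]
So $A_k$ is generated by those basis vectors that still appear in later rows. Put $P_k=(M_k,A_k)$ and $P_k^+=(M_k,A_k^+)$. Then $P_0=I^w$, and we get from $P_{k-1}$ to $P_k$ in two stages.

First,
\[P_k^+=(P_{k-1}\oplus I)/r_k,\]
where given $\cF_{k-1}$, the element $r_k$ is Haar-uniform in $A_{k-1}\oplus\Zp e_{k+w}$. Let $U_k$ be the event that $r_k$ is not primitive in $P_{k-1}\oplus I$.

Second, we drop the generator $e_{k-w}$. Define $\delta_k$ by $|A_k^+/A_k|=p^{\delta_k}$. We have $\delta_k=0$ for $k\le w$. For $k>w$, it is finite, because $\mathbf B(k,k-w)e_{k-w}\in A_k$. Since $M_k/A_k^+\cong M_{k-1}/A_{k-1}$, we have
\begin{equation}\label{eqindex}
|M_k/A_k|=p^{\delta_k}|M_{k-1}/A_{k-1}|.
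\end{equation}
In particular, all $P_k$ and $P_k^+$ are indeed pairs. Lemma~\ref{lemmaprim}(d) shows that $P_k^+\cong P_{k-1}$ outside $U_k$, and clearly $P_k=P_k^+$ if $\delta_k=0$.

The first stage is easy to analyze using the randomness of a row.

\begin{lemma}\label{lemmarow}
Let $\theta=\eps p^{d(Q(P_{k-1}))}$. Then $\PP(U_k\mid\cF_{k-1})=\theta$. For any function $f$ of the state with $|f|\le1$,
\[\Big|\EE\big(f(P_k^+)-f(P_{k-1})\mid\cF_{k-1}\big)-\eps\cL^\uparrow f(P_{k-1})\Big|\le4\theta^2.\]
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lemmaprim}(a). By Lemma~\ref{lemmaprim}(c), we have $P_{k-1}\oplus I\cong P'\oplus I^h$, where $P'$ has rank $d(Q(P_{k-1}))$, $h\ge1$ and $p^{-h}=\theta$. Write $r_k=(a,z)$ accordingly. The two components are independent and Haar-uniform.

If $z\notin p\Zp^h$, then $r_k$ is primitive and the state does not change. With probability $\theta-\theta^2$, we have $z\in p\Zp^h\setminus p^2\Zp^h$. After a change of basis, $z=(p,0,\dots,0)$, so $P_k^+\cong(P')^a\oplus I^{h-1}$. The remaining case has probability $\theta^2$. Since
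\[\eps\cL^\uparrow f(P_{k-1})=\eps\cL^\uparrow f(P')=\theta\int\big(f((P')^a)-f(P')\big)\,da,\]
the lemma follows.
\end{proof}

For the second stage, we use the randomness of a column instead. Let $j=k-w\ge1$. The group $M_k/A_k$ is the cokernel of the matrix formed by the first $j$ columns of $\mathbf B$, and $p^{\delta_k}$ is the order of $e_j$ in it. Thus,
\begin{equation}\label{eqmeas}
\delta_k\text{ is }\cC_{k-w}\text{-measurable},\qquad\text{and}\qquad\cF_{k-m}\subset\cC_{k-w-1}.
\end{equation}
The inclusion holds because the first $k-m$ rows are supported on the first $k-w-1$ columns. For $s<0$, we let $P_s=(0,0)$ and take $\cF_s$ to be trivial.

\begin{lemma}\label{lemmacolumn}
For $k>w$ and $b\ge1$, we have
\[\PP(\delta_k\ge b\mid\cC_{k-w-1})\le\Big(\eps p^{d(T(P_{k-m}))}\Big)^b.\]
\end{lemma}
\begin{proof}
Let $j=k-w$ and $s=k-m$, and first assume that $s\ge0$. The rows that involve $e_j$ are $r_{s+1},\dots,r_k$. Let $r_i'\in A_s$ be the image of the part of $r_i$ lying in the first $j-1$ columns. Then
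\[M_k/A_k=(M_s\oplus\Zp e_j)\big/\big\langle r_i'+\mathbf B(i,j)e_j\,:\,s<i\le k\big\rangle.\]
The map $\varphi:\Zp^m\to A_s$ given by $\varphi(c)=\sum_ic_ir_i'$ is determined by $\cC_{j-1}$. Its image is a submodule of $A_s$, so it can be generated by $d(A_s)=w+d(T(P_s))$ elements. Hence the reduction of $\ker\varphi$ modulo $p$ has dimension at least $w+1-d(T(P_s))$ in $\Fp^m$.

For $c\in\ker\varphi$, the number $\sum_ic_i\mathbf B(i,j)$ annihilates $e_j$ in $M_k/A_k$. If $\delta_k\ge b$, then this number is divisible by $p^b$. For vectors $c$ that are linearly independent modulo $p$, these numbers are independent and Haar-uniform given $\cC_{j-1}$. The bound follows.

If $s<0$, the same argument applies to $\varphi:\Zp^{j+w}\to\Zp^{j-1}$, defined using all the rows $r_1,\dots,r_k$. The reduction of its kernel has dimension at least $w+1$.
\end{proof}

Fix $K\ge1$. Let $\kappa=p^K$, and let $\cG_k$ be the event that $P_0,\dots,P_k\in\cS$. Although $(P_k)$ is not a Markov chain, the next lemma shows that on average it follows the generator $\cL$.

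\begin{lemma}\label{lemmakey}
For any function $f$ of the state with $|f|\le1$,
\[\Big|\EE\,\one_{\cG_{k-1}}\big(f(P_k)-f(P_{k-1})-\eps\cL f(P_{k-1})\big)\Big|\le
\begin{cases}C\eps\kappa&\text{for }1\le k<m,\\ Cw\eps^2\kappa^2&\text{for }k\ge m.\end{cases}\]
\end{lemma}
\begin{proof}
For $k<m$, the probability that $\cG_{k-1}$ holds and $P_k\not\cong P_{k-1}$ is at most $\eps\kappa+\eps$, by Lemmas~\ref{lemmarow} and~\ref{lemmacolumn}. Also, $|\cL f|\le4\kappa$ on $\cS$. This gives the first bound.

Let $k\ge m$, and put $s=k-m$ and $j=k-w$. Define
\[\Phi=\one_{\cG_{k-1}}\big(f(P_k)-f(P_k^+)\big).\]
By Lemma~\ref{lemmarow}, it is enough to prove that
\begin{equation}\label{eqgoal}
\big|\EE\Phi-\eps\,\EE\,\one_{\cG_{k-1}}\cL^\downarrow f(P_{k-1})\big|\le Cw\eps^2\kappa^2.
\end{equation}

We look back to time $s$, just before $e_j$ first appears. Let
\[\widetilde M=M_s\oplus\bigoplus_{i=j}^{j+2w}\Zp e_i,\qquad\widetilde A=A_s\oplus\bigoplus_{i=j}^{j+2w}\Zp e_i.\]
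Then $r_{s+1},\dots,r_k\in\widetilde A$, and $M_k$ is the quotient of $\widetilde M$ by these elements. Extend each $\chi\in\Hom(A_s,\Fp)$ to a map $\widetilde\chi:\widetilde A\to\Fp$ by setting $\widetilde\chi(e_j)=-1$ and $\widetilde\chi(e_i)=0$ for $i>j$. Note that
\begin{equation}\label{eqtilde}
(\widetilde M,\ker\widetilde\chi)\cong(P_s)_\chi\oplus I^{2w}.
\end{equation}
Let $E_\chi$ be the event that $\widetilde\chi(r_i)=0$ for all $s<i\le k$, and define
\[Y=\sum_\chi\one_{E_\chi},\qquad\Phi'=\one_{\cG_s}\sum_\chi\one_{E_\chi}\big(f((P_s)_\chi)-f(P_s)\big).\]
With $r_i'$ as in the previous proof, we have $\widetilde\chi(r_i)=\chi(r_i')-\mathbf B(i,j)$ in $\Fp$. So $\PP(E_\chi\mid\cC_{j-1})=p^{-m}=\eps p^{-w}$. Since $\rk P_s=w$, this gives
\begin{equation}\label{eqPhiprime}
\EE\Phi'=\eps\,\EE\,\one_{\cG_s}\cL^\downarrow f(P_s),\qquad\text{and}\qquad\EE(Y\mid\cC_{j-1})\le\eps\kappa\ \text{ on }\cG_s.
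\end{equation}

We will show that $\Phi=\Phi'$ unless two rare events happen between times $s$ and $k$. Let
\[\cD=\bigcup_{s<i<k}\{\delta_i\ge1\},\qquad U_i^*=U_i\cap\{P_{i-1}\in\cS\},\qquad\cU=\bigcup_{s<i\le k}U_i^*.\]
Lemma~\ref{lemmarow} gives $\PP(U_i^*\mid\cF_{i-1})\le\eps\kappa$. For $i<k$, the event $\cG_s$ implies that $d(T(P_{i-m}))\le K$, so Lemma~\ref{lemmacolumn} gives $\PP(\cG_s\cap\{\delta_i\ge1\})\le\eps\kappa$. Thus,
\begin{equation}\label{eqrare}
\PP(\cG_s\cap\cD)\le m\eps\kappa\qquad\text{and}\qquad\PP(\cU)\le m\eps\kappa.
\end{equation}
By induction on $i$, on the event $\cG_s\setminus(\cD\cup\cU)$ none of the events $U_i$ with $s<i\le k$ occurs, and
\begin{equation}\label{eqquiet}
P_s\cong P_{s+1}\cong\dots\cong P_{k-1}\cong P_k^+.
\end{equation}
In particular, $\cG_{k-1}$ holds on this event.

\begin{claim}\label{claimequal}
Outside $\cD$, we have $Y=\one_{\{\delta_k\ge1\}}$. On the event $\cG_s\setminus(\cD\cup\cU)$, we have $\Phi=\Phi'$ provided that $\delta_k\le1$.
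\end{claim}
\begin{proof}
The image of $\widetilde A$ in $M_k$ contains $A_k^+$ and has index $|M_s/A_s|$. Outside $\cD$, the index of $A_k^+$ is the same by \eqref{eqindex}. Hence
\[\widetilde A/\langle r_{s+1},\dots,r_k\rangle=A_k^+.\]
Since $A_k=\langle e_{j+1},\dots,e_{j+2w}\rangle$, the maps $\chi$ for which $E_\chi$ occurs correspond bijectively to the homomorphisms $A_k^+/A_k\to\Fp$ that send $e_j$ to $-1$. The group $A_k^+/A_k$ is generated by $e_j$ and has order $p^{\delta_k}$. This proves the first statement.

Now assume that $\cG_s\setminus(\cD\cup\cU)$ occurs. If $\delta_k=0$, then $\Phi=\Phi'=0$. If $\delta_k=1$, let $\chi$ be the unique map for which $E_\chi$ occurs. The image of $\ker\widetilde\chi$ in $M_k$ contains $A_k$ and has index $p$ in $A_k^+$, so it equals $A_k$. Thus, $P_k$ is obtained from the pair in \eqref{eqtilde} by factoring out $r_{s+1},\dots,r_k$ one after the other.

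Since $U_i$ does not occur, the image of $r_i$ in the torsion-free quotient of $M_{i-1}\oplus\Zp e_{i+w}$ is not divisible by $p$. This module is a direct summand of $\widetilde M/\langle r_{s+1},\dots,r_{i-1}\rangle$. So each $r_i$ is primitive when we factor it out. By Lemma~\ref{lemmaprim}(b), the pairs $P_k$ and $(P_s)_\chi$ represent the same state. Together with \eqref{eqquiet}, this gives $\Phi=\Phi'$.
\end{proof}

We always have $|\Phi|\le2\cdot\one_{\cG_s}\one_{\{\delta_k\ge1\}}$ and $|\Phi'|\le2\cdot\one_{\cG_s}Y$. So Claim~\ref{claimequal} implies that
\begin{equation}\label{eqthree}
|\Phi-\Phi'|\le\one_{\cG_s}\Big(2\cdot\one_{\cD}\big(\one_{\{\delta_k\ge1\}}+Y\big)+4\cdot\one_{\{\delta_k\ge2\}}+4Y\one_{\cU}\Big).
\end{equation}
We bound the expectations of the three terms.

By \eqref{eqmeas}, the event $\cG_s\cap\cD$ belongs to $\cC_{j-1}$. Conditioning on $\cC_{j-1}$ and using Lemma~\ref{lemmacolumn}, \eqref{eqPhiprime} and \eqref{eqrare}, we see that the first term contributes at most $4m\eps^2\kappa^2$. The second contributes at most $4\eps^2\kappa^2$ by Lemma~\ref{lemmacolumn}.

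For the third term, fix $\chi$ and $i$, and reveal the rows after time $s$ in order. For each $l\ne i$, the equation $\widetilde\chi(r_l)=0$ has probability $1/p$ given $\cF_{l-1}$. The event $U_i^*$ has probability at most $\eps\kappa$ given $\cF_{i-1}$. Therefore,
\[\PP(E_\chi\cap U_i^*\mid\cF_s)\le p^{-2w}\eps\kappa.\]
On $\cG_s$, there are at most $p^w\kappa$ choices of $\chi$. So the third term contributes at most $4mp\,\eps^2\kappa^2$.

We have shown that $\EE|\Phi-\Phi'|\le Cw\eps^2\kappa^2$. Finally, \eqref{eqquiet}, \eqref{eqrare} and Lemma~\ref{lemmagen} give
\[\EE\big|\one_{\cG_s}\cL^\downarrow f(P_s)-\one_{\cG_{k-1}}\cL^\downarrow f(P_{k-1})\big|\le4\kappa\cdot2m\eps\kappa.\]
Combining these two bounds with \eqref{eqPhiprime}, we obtain \eqref{eqgoal}.
\end{proof}

\section{From the generator to the cokernel}\label{secproof}

Let $n\ge w$, $\ell=n-w$ and $t=n\eps$. The last $w$ rows of $\mathbf B_{n,w}$ are shorter than the corresponding rows of $\mathbf B$, so we treat them separately.

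\begin{lemma}\label{lemmalast}
On an extended probability space, there is a random group whose conditional law given $\cF_\ell$ is $\gamma(P_\ell)$, and which is isomorphic to $\cok(\mathbf B_{n,w})$ whenever $\delta_i=0$ for all $\ell<i<n$.
\end{lemma}
\begin{proof}
For $\ell<i\le n$, let $\widehat r_i\in M_\ell$ be the image of the $i$th row of $\mathbf B_{n,w}$. Given the earlier rows, it is Haar-uniform in $V_i=\langle e_{i-w},\dots,e_n\rangle\subset A_\ell$. Let $W_i=\langle\widehat r_{\ell+1},\dots,\widehat r_i\rangle$. Then $\cok(\mathbf B_{n,w})=M_\ell/W_n$.

We define $a_{\ell+1},\dots,a_n$ in order. If $W_{i-1}+V_i=A_\ell$, then let $a_i$ be the sum of $\widehat r_i$ and a fresh Haar-uniform element of $W_{i-1}$. Otherwise, let $a_i$ be a fresh Haar-uniform element of $A_\ell$. In both cases, $a_i$ is Haar-uniform in $A_\ell$ given the past. So $M_\ell/\langle a_{\ell+1},\dots,a_n\rangle$ has conditional law $\gamma(P_\ell)$. If the first case occurs for all $i$, then the $a_i$ generate $W_n$.

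Comparing presentations, we see that $M_\ell/(W_{i-1}+V_i)\cong M_{i-1}/A_{i-1}$. By \eqref{eqindex}, the first case therefore occurs at step $i$ exactly when $\delta_{\ell+1}=\dots=\delta_{i-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $(S_u)_{u\ge0}$ be the semigroup of the chain $\mathbf P$ killed upon leaving $\cS$. It acts by contractions on the bounded functions vanishing outside $\cS$, equipped with the supremum norm. Its generator $f\mapsto\one_\cS\cL f$ has norm at most $4\kappa$. So for $|f|\le1$,
\begin{equation}\label{eqsemi}
\|S_\eps f-f-\eps\one_\cS\cL f\|_\infty\le8\eps^2\kappa^2,\qquad\|S_uf-S_vf\|_\infty\le4\kappa|u-v|.
\end{equation}
If $f$ vanishes outside $\cS$, then $\one_{\cG_k}f(P_k)=\one_{\cG_{k-1}}f(P_k)$. Hence, by Lemma~\ref{lemmakey} and \eqref{eqsemi},
\[\big|\EE\,\one_{\cG_k}f(P_k)-\EE\,\one_{\cG_{k-1}}S_\eps f(P_{k-1})\big|\le Cw\eps^2\kappa^2+C\eps\kappa\one_{\{k<m\}}.\]
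Let $g$ be any function of the state with $|g|\le1$. We apply the last inequality to $f=S_{(\ell-k)\eps}(\one_\cS g)$, and sum over $k=1,\dots,\ell$. The sum telescopes, and we get
\[\big|\EE\,\one_{\cG_\ell}g(P_\ell)-S_{\ell\eps}(\one_\cS g)(P_0)\big|\le C(1+t)w\eps\kappa^2.\]
By \eqref{eqsemi}, replacing $\ell\eps$ by $t$ costs at most $4\kappa w\eps$. By Lemma~\ref{lemmaexit}, removing the killing costs at most $Ctp^{-K^2}$. Therefore,
\begin{equation}\label{eqcompare}
\big|\EE\,\one_{\cG_\ell}g(P_\ell)-\EE g(\mathbf P(t))\big|\le\xi,\qquad\text{where }\xi=C(1+t)\big(w\eps\kappa^2+p^{-K^2}\big).
\end{equation}
The choice $g=1$ shows that $\PP(\cG_\ell^c)\le\xi$.

Now let $\mathcal E$ be a set of isomorphism classes of finite abelian $p$-groups, and let $g(P)=\overline\gamma(P)(\mathcal E)$. Then $\EE g(\mathbf P(t))=\nu_t(\mathcal E)$. By Lemma~\ref{lemmacolumn}, we have $\PP(\cG_\ell\cap\{\delta_i\ge1\})\le\eps\kappa$ for $\ell<i<n$. So Lemmas~\ref{lemmalast} and~\ref{lemmagamma} give
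\[\big|\PP(\cok(\mathbf B_{n,w})\in\mathcal E)-\EE\,\one_{\cG_\ell}g(P_\ell)\big|\le\PP(\cG_\ell^c)+w\eps\kappa+\kappa p^{-w}.\]
Together with \eqref{eqcompare}, this shows that $\dTV(\cok(\mathbf B_{n,w}),\nu_t)\le C\xi$.

Choose $K=\lceil\sqrt w\,\rceil$. Then $p^{-K^2}\le p^{-w}$, $\kappa^2\le p^{2\sqrt w+2}$ and $w\le Cp^{\sqrt w}$, which proves \eqref{eqmain}. In part (a), we have $w_i\to\infty$ and $n_ip^{-w_i-1}\to p^{-\alpha-1}$, so the statement follows from the continuity of $\nu_t$. In part (b), we have $t\le p^{(1-\delta')w}$ for some $\delta'>0$ depending only on $\delta$, so the right hand side of \eqref{eqmain} tends to $0$.
\end{proof}

\section{The order and the rank}\label{secorder}

\begin{proof}[Proof of Theorem~\ref{thmorder}]
Let $P=(M,A)$ have rank $h$, and let $a_1,\dots,a_h$ be independent Haar-uniform elements of $A$. Their images in $A/T\cong\Zp^h$ are the rows of a Haar-uniform square matrix $H$. It is almost surely nonsingular, so $\langle a_1,\dots,a_h\rangle$ meets $T$ trivially. Hence
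\[\log_p|M/\langle a_1,\dots,a_h\rangle|=\Delta(P)+\log_p|\cok(H)|.\]
Adding more and more copies of $I$ to $P$, we see that under $\overline\gamma(P)$, the logarithm of the order has the law of $\Delta(P)+\log_p|\Gamma_0|$. The first statement now follows from \eqref{eqpoisson}.

The lower bound on $\dTV(\nu_t,\nu_0)$ is witnessed by the trivial group. The upper bound holds because the chain leaves its initial state at rate $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrank}]
Let $\overline A$ be the image of $A$ in $M/pM$, and define the functions of the state
\[X(P)=\dim\overline A-\rk P,\qquad D(P)=d(M)-\dim\overline A.\]

The move $P\to P^a$ preserves the rank and $D$. It replaces $\overline A$ by $(\overline A/\langle a\rangle)\oplus\Fp$. So $X$ increases by $1$ if $a\in pM$, and stays the same otherwise. The rate of the increase is $p^{\rk P}/|\overline A|=p^{-X}$.

The move $P\to P_\chi$ increases both the rank and $d(M)$ by $1$. The new $\overline A$ is $\{(x+pM,\chi(x)):x\in A\}$. If $\chi$ factors through $\overline A$, then this space has dimension $\dim\overline A$, so $(X,D)$ becomes $(X-1,D+1)$. This happens at rate $p^{-\rk P}|\overline A|=p^X$. Otherwise, the dimension increases by $1$ and $(X,D)$ stays the same.

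Thus, $(X(\mathbf P(t)),D(\mathbf P(t)))$ has the law of $(X_t,D_t)$. If $\rk P=h$ and $G$ has law $\gamma(P)$, then $d(G)-D(P)$ is the codimension of the span of $h$ independent uniform vectors in $\overline A\cong\Fp^{h+X(P)}$. For fixed $x=X(P)$ and $h\to\infty$, this codimension converges in law to $\max(x,0)+J_{|x|}$. This is the classical limit theorem for the rank of a uniform rectangular matrix, see for example~\cite{FG}.
\end{proof}

\section{Gaussian fluctuations}\label{secclt}

We first consider $L_t=D_t+\max(X_t,0)+J_{|X_t|}$ for large $t$. Such an analysis was also needed for the block model of~\cite{M2}. We give a direct proof of the form that we use.

The walk $X_t$ is reversible with respect to the probability measure $\pi$ proportional to $p^{-x^2}$. Indeed, writing $\omega(x)=\pi(x)p^{-x}$, we have $\omega(x)=\pi(x+1)p^{x+1}$. Note that $\mu=\sum_x\pi(x)p^x=\sum_x\omega(x)$. Define
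\[g(x)=\frac1{\omega(x)}\sum_{y\le x}\pi(y)(\mu-p^y)=\frac1{\omega(x)}\sum_{y>x}\pi(y)(p^y-\mu).\]
The first expression is bounded for $x\le0$, and the second one for $x\ge0$. We set
\begin{equation}\label{eqsigma}
\sigma^2=\sum_{x\in\mathbb Z}\omega(x)\big(g(x)^2+(1-g(x))^2\big)\ge\frac\mu2.
\end{equation}

\begin{lemma}\label{lemmaL}
As $t\to\infty$, the variable $(L_t-\mu t)/(\sigma\sqrt t)$ converges in distribution to a standard normal variable. Moreover, $\|L_t-\mu t\|_4\le C\sqrt t$ for $t\ge1$.
\end{lemma}
\begin{proof}
Define $H:\mathbb Z\to\mathbb R$ by $H(0)=0$ and $H(x+1)-H(x)=g(x)$. By the definition of $g$,
\[p^{-x}g(x)+p^x(1-g(x-1))=\mu\qquad\text{for all }x.\]
So $\mathcal M_t=D_t+H(X_t)-\mu t$ is a local martingale with bounded jumps. Its predictable quadratic variation is
\[\langle\mathcal M\rangle_t=\int_0^tv(X_s)\,ds,\qquad\text{where }v(x)=p^{-x}g(x)^2+p^x(1-g(x-1))^2\le Cp^{|x|}.\]
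Since $\sum_x\pi(x)v(x)=\sigma^2$, the ergodic theorem gives $\langle\mathcal M\rangle_t/t\to\sigma^2$. By the martingale central limit theorem, $\mathcal M_t/(\sigma\sqrt t)$ is asymptotically standard normal.

By reversibility, $\PP(X_s=x)\le\pi(x)/\pi(0)=p^{-x^2}$ for all $s$. Hence $\EE\langle\mathcal M\rangle_t^2\le Ct^2$. The Burkholder-Rosenthal inequality gives $\EE\mathcal M_t^4\le C(\EE\langle\mathcal M\rangle_t^2+1)\le Ct^2$ for $t\ge1$. Finally,
\[|L_t-\mu t-\mathcal M_t|\le C|X_t|+J_{|X_t|}.\]
The right hand side has a uniformly bounded fourth moment, because $\PP(J_u=i)\le Cp^{-i^2}$.
\end{proof}

By uniform integrability, it follows that $\EE L_t=\mu t+o(\sqrt t)$ and $\Var L_t=(\sigma^2+o(1))t$.

To transfer these estimates to band matrices, we use a deterministic fact. Cutting a band matrix into two diagonal blocks, by erasing the entries between them, alters at most $2w$ rows. Thus,
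\begin{equation}\label{eqcut}
\text{each cut changes the corank by at most }2w.
\end{equation}
We also need the following bound from~\cite[Section 5]{M1}, which holds for all sizes and band widths:
\begin{equation}\label{eqfirst}
\EE\,p^{R_{n,w}}\le1+(q+4)^2e^{q^2},\qquad\text{where }q=2np^{-w}.
\end{equation}

\begin{lemma}\label{lemmacouple}
If $t=np^{-w-1}$ satisfies $1\le t\le w^4$, then $R_{n,w}$ and $L_t$ can be coupled so that
\[\|R_{n,w}-L_t\|_4\le Cw^5p^{-w/16}.\]
\end{lemma}
\begin{proof}
Cut the matrix into $\lceil t\rceil$ diagonal blocks of size at most $p^{w+1}$. By \eqref{eqfirst}, the corank of each block has $L^8$ norm at most $C$. So \eqref{eqcut} gives $\|R_{n,w}\|_8\le Cw^5$. Since $d(\Gamma_t)\le\log_p|\Gamma_t|$, and $\log_p|\Gamma_0|$ has exponential tails, Theorems~\ref{thmorder} and~\ref{thmrank} give $\|L_t\|_8\le Cw^4$.

By Theorem~\ref{thmrank}, there is a coupling with $\PP(R_{n,w}\ne L_t)\le Cp^{-w/2}$. H\"older's inequality finishes the proof.
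\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclt}]
Write $w=w_n$, $t=t_n$ and $R=R_{n,w}$. Passing to subsequences, we may assume that either $t\le w^4$ for all $n$, or $t>w^4$ for all $n$. In the first case, the theorem follows from Lemmas~\ref{lemmaL} and~\ref{lemmacouple}.

In the second case, let $b=\lfloor t/w^3\rfloor\ge w$. Cut the matrix into $b$ diagonal blocks whose sizes differ by at most $1$. The $i$th block has size $\tau_ip^{w+1}$, where $w^3\le\tau_i\le2w^3$ and $\sum_i\tau_i=t$. The coranks $R^{(1)},\dots,R^{(b)}$ of the blocks are independent. By Lemmas~\ref{lemmaL} and~\ref{lemmacouple}, uniformly in $i$,
\[\EE R^{(i)}=(\mu+o(1))\tau_i,\qquad\Var R^{(i)}=(\sigma^2+o(1))\tau_i,\qquad\EE\big(R^{(i)}-\EE R^{(i)}\big)^4\le C\tau_i^2.\]
Since $b\to\infty$, Lyapunov's theorem shows that $\sum_i(R^{(i)}-\EE R^{(i)})/(\sigma\sqrt t)$ is asymptotically standard normal.

It remains to control $Z=R-\sum_iR^{(i)}$. By \eqref{eqcut}, we have $|Z|\le2wb=o(t)$, so $\EE R/t\to\mu$. Group the rows of the matrix according to the block that they meet. These $b$ groups are independent. Cutting on the two sides of the $i$th block shows that $R-R^{(i)}$ is within $4w$ of a quantity that does not depend on the $i$th group. The coranks of the other blocks do not depend on this group either. So resampling one group changes $Z$ by at most $8w$. The Efron-Stein inequality~\cite{ES} gives
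\[\Var Z\le\frac b2(8w)^2\le\frac{32t}{w}=o(t).\]
Hence $(Z-\EE Z)/\sqrt t\to0$ in probability, and the theorem follows.
\end{proof}

\section{Open problems}\label{secopen}

\subsection{Narrower bands}

The bound \eqref{eqmain} gives nothing when $w\le\frac12\log_p(n)$. In this range, we control only the corank. The proof of Theorem~\ref{thmclt} does not extend to the order of the cokernel, because a single cut can change the valuation of the determinant by an arbitrary amount.

\begin{problem}
Is $\log_p|\cok(\mathbf B_{n,w_n})|$ asymptotically normal whenever $np^{-w_n}\to\infty$?
\end{problem}

\subsection{Formulas for $\nu_t$}

Theorems~\ref{thmorder} and~\ref{thmrank} describe two marginals of $\nu_t$. The mass of an individual group is determined by the chain of Section~\ref{secdef}, but we do not have a closed expression for it in general.

\begin{problem}
Find a formula for $\nu_t(G)$ in terms of the partition associated with $G$.
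\end{problem}

\end{document}
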